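\documentclass[11pt]{amsart}

\usepackage{amssymb}

\def\e{\varepsilon}
\def\ga{\gamma}
\def\la{\lambda}
\def\si{\sigma}
\def\vr{\varphi}
\def\re{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\cP{{\mathcal P}}
\def\cL{{\mathcal L}}
\def\bg{{\mathbf g}}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\join}{join}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\swapnumbers
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Theorem}[Thm]{Theorem}
\newtheorem{Proposition}[Thm]{Proposition}
\newtheorem{Corollary}[Thm]{Corollary}

\renewcommand{\proofname}{{\bf Proof:}}

\title{The depth of geodesics on tori and nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for any Riemannian or Finsler metric on a torus, every sublevel set of
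the length in a path space of the universal cover becomes contractible when the level
is raised by a fixed constant. On every other nilmanifold, and for every metric, the
level may have to be raised by a definite proportion.
\end{abstract}

\maketitle

\section{Introduction}

\parskip +3pt

This paper shows that the length functional of an arbitrary metric on the torus
$\T^n=\re^n/\Z^n$ has, up to a bounded error, the same Morse theory as that of a flat
metric. It also shows that no other nilmanifold behaves in this way.

By a {\it Finsler metric} on a closed manifold $M$ we mean a function
$F:TM\to\re$ which is
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item {\it Continuous,} and positive outside the zero section.
\item {\it Convex and positively homogeneous} on each fiber.
\end{enumerate}
Reversibility is not required. Lift $F$ to the universal cover, and write
$\ell(\ga)=\int F(\ga,\dot\ga)$ for the length and $d$ for the distance there.
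Let $\Omega(x,y)$ be the space of $H^1$ paths from $x$ to $y$ in the cover, and set
$$
\Omega^L(x,y)=\{\,\ga\in\Omega(x,y)\;|\;\ell(\ga)\le L\,\}.
$$
Suppose that a family of paths in $\Omega^L(x,y)$ is contractible in $\Omega(x,y)$.
Its {\it depth} is the amount by which $L$ must be increased in order to contract it.
For instance, the depth of a locally shortest geodesic measures how much it has to be
lengthened on its way to a shortest one. In homology, depths are the lengths of the
finite bars in the barcode of $\ell$.

The problem of estimating depths, or of describing the {\it Morse landscape} of a
mapping space, was raised by Gromov \cite{Gr}; see Block, Manin and Weinberger
\cite{BMW} for a recent account. For simply connected $M$, Nabutovsky and Rotman
\cite{NR} proved that the depth of an $m$--dimensional sphere of paths is bounded
independently of $L$, and the corresponding statement for homology is in
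\cite[Theorem 4.1]{BMW}. These proofs rely on the compactness of the universal cover,
which allows any path to be exchanged for one of bounded length. We address the
simplest case where this is lost, that of the torus.

A metric on $\T^n$ is a $\Z^n$--periodic metric on $\re^n$. Fix $\Lambda\ge1$ with
\begin{equation}\label{ell}
\Lambda^{-1}|v|\le F(x,v)\le\Lambda\,|v|.
\end{equation}
The linear homotopy contracts $\Omega^L(x,y)$ inside $\Omega^{\Lambda^2L}(x,y)$, which
bounds the depth by a multiple of $L$. For the minimum of $\ell$ much more is known.
By a theorem of Burago \cite{Bu},
\begin{equation}\label{burago}
\big|\,d(x,y)-\|y-x\|\,\big|<A\qquad\text{for all }x,y\in\re^n,
\end{equation}
where $A$ is a constant and $\|v\|=\lim_{t\to+\infty}d(0,tv)/t$ is the {\it stable norm}.
This is also the estimate behind the optimal rate of homogenization for convex
Hamilton--Jacobi equations, found by Tran and Yu \cite{TY}.

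To bound depths we need the paths which realize \eqref{burago} to depend continuously
on their endpoints. Such paths can be very irregular. In Hedlund's examples \cite{He},
two almost shortest paths with the same endpoints may be at a distance comparable to
their length. We will assemble the required paths from a bounded number of arcs of
almost shortest paths. There are three obstacles:
\begin{enumerate}
\item\label{o1} Only integer translations preserve the length of an arc, and
they cannot be varied continuously.
\item\label{o2} Interpolating between paths requires a given fraction $\la$ of each
displacement. By Stromquist and Woodall \cite{SW}, boundedly many arcs achieve this
for each fixed $\la$. But these arcs come from the Borsuk--Ulam theorem, and they need
not be continuous in $\la$.
\item\label{o3} The stable norm may have corners. So an error in the displacement may
cost as much as its size, unless it is corrected with arcs that are almost
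optimal for the same direction. Errors occur at all scales, and only boundedly
many arcs can be used at a time.
\end{enumerate}

Let $\cP=H^1([0,1],\re^n)$. The first obstacle is removed by moving a path
a piece at a time.

\begin{Proposition}\label{Ptrans}
There is a continuous map $\re^n\times\cP\to\cP$, $(y,\ga)\mapsto T_y\ga$, such that
$T_y\ga$ goes from $\ga(0)+y$ to $\ga(1)+y$, \ $T_{y+k}\ga=T_y\ga+k$ for $k\in\Z^n$, and
$$
\ell(T_y\ga)\le\ell(\ga)+2^{n+1}\Lambda\sqrt n.
$$
\end{Proposition}

For the other two we keep a stock of almost shortest paths which deviate from a
straight line as much as such paths can. Their arcs serve to correct all errors, and
a continuation theorem for fixed points makes the correction continuous. The outcome is
the following.

\begin{Proposition}\label{Pfrac}
There is $C=C(n,\Lambda)$ such that for each $v\in\re^n$ there is a continuous family of
paths $P_v(\la)\in\Omega(0,\la v)$, $\la\in[0,1]$, with
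$$
\ell(P_v(\la))\le\la\,\|v\|+C.
$$
The path $P_v(0)$ does not depend on $v$.
\end{Proposition}

For $k\in\Z^n$ let $\cL_k=\{\ga\in\cP\,|\,\ga(1)-\ga(0)=k\}/\Z^n$ be the space of free
loops of $\T^n$ in the class $k$, and let $\cL_k^L$ be the subset where $\ell\le L$.
The main result, proved in Section~\ref{Storus}, reads as follows.

\begin{Theorem}\label{TA}
Let $F$ be a Finsler metric on $\T^n$ satisfying \eqref{ell}.
There is a constant $C=C(n,\Lambda)$ with the following properties.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item\label{Ai} There is a continuous and $\Z^n$--equivariant map
$\si:\re^n\times\re^n\to\cP$ with
$$
\si(x,y)\in\Omega(x,y),\qquad \ell(\si(x,y))\le d(x,y)+C.
$$
\item\label{Aii} For all $x$, $y$ and $L$, the inclusion
$\Omega^L(x,y)\hookrightarrow\Omega^{L+C}(x,y)$ is null-homotopic.
\item\label{Aiii} For all $k$ and $L$, and any coefficients, a homology class of $\cL_k^L$
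which vanishes in $\cL_k$ already vanishes in $\cL_k^{L+C}$. Every homology class of
$\cL_k$ comes from $\cL_k^{\|k\|+C}$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{Cgeod}
Let $F$ be a smooth Riemannian metric on $\T^n$.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item\label{Ci} If $x,y\in\re^n$ are not conjugate, then the geodesics from $x$ to $y$,
apart from one shortest geodesic, can be matched in pairs whose indices differ by one
and whose lengths differ by at most $C$.
\item\label{Cii} Every primitive class $k\in\Z^n$ contains $n$ geometrically distinct
closed geodesics with lengths in $\big[\,\|k\|,\|k\|+C\,\big]$.
\end{enumerate}
\end{Corollary}

We add some remarks.

1) The constant does not depend on the dimension of the family being contracted, on the
homotopy class, or on any derivative of the metric.

2) After rescaling, Theorem~\ref{TA} says that all finite bars of the oscillating metric
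$F(\frac x\e,v)$ have length at most $C\e$. So the homogenization error $O(\e)$ given by
\eqref{burago} for the minimum holds for the entire barcode.

3) The new point in Corollary~\ref{Cgeod}\eqref{Cii} is the uniform window of lengths.
For $n=2$, the gap between the minimax and the minimal length is the analogue of
Mather's $\Delta W_{p/q}$ \cite{Ma}. Planar minimizers are ordered, and no such order
is available when $n\ge3$.

4) Our results concern tori and nilmanifolds. We do not know whether depths are bounded
on every closed manifold with abelian fundamental group.

\subsection{Nilmanifolds}\quad

Let $M=\Gamma\backslash G$, where $G$ is a simply connected nilpotent Lie group and
$\Gamma$ is a lattice in $G$. The spaces $\Omega(x,y)$ are still contractible, and
comparison with a flat metric is no longer available. It turns out that the conclusion
of Theorem~\ref{TA}\eqref{Aii} fails by a linear amount, whatever the metric.
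The proof is in Section~\ref{Snil}.

\begin{Theorem}\label{TB}
Let $F$ be any Finsler metric on an $n$--dimensional nilmanifold which is not a torus, and
let $\kappa=1/(8n^2)$. For every $C>0$ there are $x$, $y$, $L$ and a sphere of dimension
less than $2n$ in $\Omega^L(x,y)$ which is not contractible in
$\Omega^{(1+\kappa)L+C}(x,y)$.
\end{Theorem}

The spaces $\Omega^L(x,y)$ do not change on passing to a finite cover. Hence on an
infra-nilmanifold depths are bounded for every metric if the fundamental group is
virtually abelian, and unbounded for every metric if it is not.

\section{Moving arcs}\label{Sarcs}

This section contains the proof of Proposition~\ref{Ptrans} and the correction lemma on
which Proposition~\ref{Pfrac} rests.

For $\ga\in\cP$ let $\Delta\ga=\ga(1)-\ga(0)$ be its {\it displacement}. An {\it arc} of
$\ga$ is a path $\ga_{[a,b]}(u)=\ga(a+u(b-a))$ with $0\le a\le b\le1$. The map
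$(\ga,a,b)\mapsto\ga_{[a,b]}$ is continuous in the $H^1$ topology, also where $a=b$.
A concatenation $\ga_1*\cdots*\ga_m$ gives the same time to each factor, and $[x,y]$ is
the straight segment.

We first recall Burago's proof of \eqref{burago}, because we need it for
non-reversible metrics and with a controlled constant.

\begin{Lemma}\label{Lbur}
The stable norm is well defined, convex and positively homogeneous, and
$\Lambda^{-1}|v|\le\|v\|\le\Lambda|v|$. Inequality \eqref{burago} holds with
$A=A(n,\Lambda)$.
\end{Lemma}

\begin{proof}
Let $\delta(v)=d(0,v)$ and $a=2\Lambda\sqrt n$. By periodicity
$|d(x,x+v)-\delta(v)|\le a$, so $\delta+a$ is subadditive. This gives the first
assertion and the bound $\|v\|\le\delta(v)+a$.

Let $\ga\in\Omega(0,2v)$. For $z=(z_0,\dots,z_n)\in S^n$ put $t_{-1}=0$ and
$t_i=z_0^2+\dots+z_i^2$. The map
$z\mapsto\sum_i\operatorname{sign}(z_i)\,\big(\ga(t_i)-\ga(t_{i-1})\big)$
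is continuous and odd, so it has a zero. Thus $\ga$ splits into $n+1$ arcs forming two
groups, each of total displacement $v$. Therefore $2\delta(v)\le\delta(2v)+b$ with
$b=2(n+1)a$. Iterating, $\delta(v)\le2^{-j}\delta(2^jv)+b$, and so
$\delta(v)\le\|v\|+b$.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{Ptrans}:}

Cover $\T^n$ by the $2^n$ open boxes $U_j$ which are images of products of the intervals
$]-\frac13,\frac13[$ and $]\frac16,\frac56[$. Take a partition of unity $\chi_j$ with
$\supp\chi_j\subset U_j$, and regard it as a family of periodic functions on $\re^n$.
Multiplying the lift of $U_j$ by minus a cutoff function, we get continuous periodic maps
$b_j:\re^n\to\re^n$ with $|b_j|\le\sqrt n$ and
$$
y+b_j(y)\in\Z^n\qquad\text{whenever }\chi_j(y)>0.
$$
Let $t_0=0$, $t_j=\chi_1(y)+\dots+\chi_j(y)$ and $y_j=y+b_j(y)$. Define $T_y\ga$ as the
concatenation, for $j=1,\dots,2^n$, of the paths
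$$
\big[\ga(t_{j-1})+y,\;\ga(t_{j-1})+y_j\big]\;*\;\big(\ga_{[t_{j-1},t_j]}+y_j\big)\;*\;
\big[\ga(t_j)+y_j,\;\ga(t_j)+y\big].
$$
The middle factor is either constant or an integer translate of $\ga_{[t_{j-1},t_j]}$.
Each of the $2^{n+1}$ segments has length at most $\Lambda\sqrt n$.
Continuity and equivariance are clear.
\qed

\medskip

For a tuple $\bg=(g_1,\dots,g_K)\in\cP^K$ write $\Delta\bg=\sum_i\Delta g_i$ and
$\ell(\bg)=\sum_i\ell(g_i)$. Put
$$
\join(\bg)=T_{y_1}g_1*\cdots*T_{y_K}g_K,\qquad
y_i=\Delta g_1+\dots+\Delta g_{i-1}-g_i(0).
$$
This path depends continuously on $\bg$, and
\begin{equation}\label{join}
\join(\bg)\in\Omega(0,\Delta\bg),\qquad
\ell(\join(\bg))\le\ell(\bg)+K\,2^{n+1}\Lambda\sqrt n.
\end{equation}
It will therefore be enough to deform tuples of bounded size.

\smallskip

For a continuous curve $g:[0,1]\to\re^n$ and an interval $I=[a,b]\subset[0,1]$, write
$g\langle I\rangle=g(b)-g(a)$. The symmetric convex set
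$$
D(g)=\conv\{\,g(b)-g(a)\;|\;a,b\in[0,1]\,\}
$$
measures the size of $g$. The next lemma says that a loop of comparable size can be
cancelled by adding and subtracting boundedly many arcs of $g$, provided that we may move
back and forth along the loop. It uses Browder's theorem \cite{Br}: {\it if
$X\subset\re^n$ is compact and convex and $\Theta:[0,1]\times X\to X$ is continuous, then
$\{(p,u)\,|\,\Theta(p,u)=u\}$ has a connected subset which meets both $\{0\}\times X$ and
$\{1\}\times X$.}

\begin{Lemma}\label{Lcorr}
Given $R\ge1$ there is an integer $N=N(n,R)$ with the following property. Let $g$ be a
continuous curve such that $D(g)$ has nonempty interior, and let $h:[0,1]\to R\,D(g)$ be
continuous with $h(0)=h(1)=0$. Then there are a number $t(r)\in[0,1]$ and intervals
$I_1^\pm(r),\dots,I_N^\pm(r)\subset[0,1]$, all depending continuously on $r\in[0,1]$,
such that
$$
\Big|\,h(t(r))+\sum_{i=1}^N g\langle I_i^+(r)\rangle
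-\sum_{i=1}^N g\langle I_i^-(r)\rangle\,\Big|\le1\qquad\text{for all }r.
$$
Moreover $t(0)=0$, $t(1)=1$, and all the intervals are points when $r=0$ or $r=1$.
\end{Lemma}

\begin{proof}
For $j\ge0$ let $D_j=\conv\{\,g(b)-g(a)\;|\;|b-a|\le2^{-j}\}$. Then $D_0=D(g)$, the sets
$D_j$ shrink to $\{0\}$, and by halving intervals
\begin{equation}\label{doub}
D_{j+1}\subset D_j\subset2D_{j+1}.
\end{equation}
In particular each $D_j$ is a neighborhood of $0$. Choose intervals
$J_{j,1},\dots,J_{j,n}$ of length at most $2^{-j}$ for which the vectors
$y_{j,i}=g\langle J_{j,i}\rangle$ have the largest possible $|\det|$. They form a basis,
and by Cramer's rule
\begin{equation}\label{cramer}
D_j\subset\Big\{\sum_iu_i\,y_{j,i}\;\Big|\;|u_i|\le1\Big\}.
\end{equation}

Given $u=\sum_iu_i\,y_{j,i}\in\re^n$ and an integer $q\ge1$, let $J^\pm_{j,i,q}(u)$ be the
initial subinterval of $J_{j,i}$ of relative length $\min\{1,(\pm u_i-q+1)_+\}$. Set
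$$
\rho_j(u)=\sum_{i,q}\Big(g\langle J^+_{j,i,q}(u)\rangle
-g\langle J^-_{j,i,q}(u)\rangle\Big).
$$
The map $\rho_j$ is continuous and $\rho_j(0)=0$. For each $i$, at most one of these
intervals is neither a point nor all of $J_{j,i}$. Hence
\begin{equation}\label{err}
\rho_j(u)-u\in2n\,D_j\qquad\text{for all }u\in\re^n.
\end{equation}

Fix an integer $m>2(4n+R)$. Take $j_0\ge1$ so large that $(m+2n)D_{j_0}$ is contained in
the open Euclidean unit ball. Let $\psi_j$, $j\in\Z$, be a partition of unity on $\re$ with
$\supp\psi_j\subset[j-\frac23,j+\frac23]$, and define
$$
\Psi(s,u)=\sum_{j=0}^{j_0}\rho_j\big(\psi_j(s)\,u\big),\qquad s\in[0,j_0].
$$
Only $j=\lfloor s\rfloor$ and $j=\lfloor s\rfloor+1$ contribute, so \eqref{err} gives
$\Psi(s,u)-u\in4n\,D_{\lfloor s\rfloor}$.

Let $p\mapsto(s(p),\theta(p))$, $p\in[0,1]$, run along the broken line with vertices
$$
(j_0,0),\quad(0,0),\quad(0,1),\quad(j_0,1).
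$$
Thus we pass from the finest scale to the coarsest, go once along $h$, and come back to
the finest scale. Since $h(\theta(p))=0$ when $s(p)>0$, we have
$$
\Theta(p,u):=u-\Psi(s(p),u)-h(\theta(p))\;\in\;(4n+R)\,D_{\lfloor s(p)\rfloor}.
$$
Apply Browder's theorem with $X=(4n+R)D_0$. We obtain a connected set $Z$ which meets
$\{p=0\}$ and $\{p=1\}$, and on which
$$
\Psi(s(p),u)+h(\theta(p))=0,\qquad u\in(4n+R)\,D_{\lfloor s(p)\rfloor}.
$$

Let $W$ be the set of $(p,u)\in[0,1]\times\re^n$ such that
\begin{gather*}
|\Psi(s(p),u)+h(\theta(p))|<1,\\
u\in\operatorname{int}(mD_j)\quad\text{for every }j\in\{0,\dots,j_0\}
\text{ with }|j-s(p)|\le1.
\end{gather*}
This set is open in $[0,1]\times\re^n$, and it contains $Z$ by \eqref{doub}. So $Z$ lies
in one path component of $W$. For $p\in\{0,1\}$ we have $h(\theta(p))=0$ and
$\Psi(s(p),\cdot)=\rho_{j_0}$. By \eqref{err} and the choice of $j_0$, each point
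$(p,u)\in W$ with $p\in\{0,1\}$ is joined to $(p,0)$ by a segment in $W$. Consequently
there is a path $r\mapsto(p(r),u(r))$ in $W$ from $(0,0)$ to $(1,0)$. Put
$t(r)=\theta(p(r))$.

It remains to count the intervals which occur in $\Psi$ along this path. There
$\psi_j(s)u\in mD_j$ for all $j$, so by \eqref{cramer} only those with $q\le m$ can be
different from a point. For fixed $i$, $q$ and sign, we merge the intervals
$J^\pm_{j,i,q}(\psi_j(s)u)$ with $j$ even into a single continuous family. This is
possible because the supports of $\psi_j$ and $\psi_{j+2}$ are disjoint. While $s$ crosses
the gap between them, the interval is a point, and we slide it from the left endpoint of
$J_{j,i}$ to that of $J_{j+2,i}$. We do the same for odd $j$. The result is $N=2nm$
intervals of each sign, all of which are points when $u=0$.
\end{proof}

\section{Depth on the torus}\label{Storus}

In this section $C$ denotes various constants which depend only on $n$ and $\Lambda$.
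We choose the stock of paths, use it to prove Proposition~\ref{Pfrac}, and then
deduce Theorem~\ref{TA}.

Fix $v\in\re^n$, and a linear form $c$ with $c\le\|\cdot\|$ and $c(v)=\|v\|$. The function
$$
\vr(y)=\|y\|-c(y)
$$
is convex and positively homogeneous, hence subadditive. It vanishes on the ray
$\re_+v$, and $0\le\vr(y)\le2\Lambda|y|$. Define the {\it excess} of a path by
$e(\ga)=\ell(\ga)-c(\Delta\ga)$. It is additive under concatenation. By \eqref{burago},
\begin{equation}\label{exc}
e(\ga)\ge\vr(\Delta\ga)-A\qquad\text{for every path }\ga,
\end{equation}
and any two points are joined by a path with $e(\ga)\le\vr(\Delta\ga)+A$.

For $w\in\re_+v$ consider
$$
B_w=\{\,y\in\re^n\;|\;\vr(w+y)\le1,\ \ \vr(w-y)\le1\,\},
$$
a Macbeath region of the convex set $\{\vr\le1\}$. It is a symmetric convex neighborhood
of $0$. It is compact because $\vr(w+y)+\vr(w-y)=\|w+y\|+\|w-y\|-2\|w\|$. Since
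$\vr(w)=0$, convexity shows that for $a\ge1$
\begin{equation}\label{scale}
\vr(w+y)\le a\ \text{ and }\ \vr(w-y)\le a\quad\Longrightarrow\quad y\in aB_w.
\end{equation}

\begin{Lemma}\label{Lstock}
Let $E=2n(1+A)+3A$. For every $w\in\re_+v$ there is a path $g_w\in\Omega(0,2nw)$ such that
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item\label{sa} Every arc of $g_w$ has excess at most $E$.
\item\label{sb} $\frac1nB_w\subset D(g_w)\subset E\,B_w$.
\item\label{sc} If $w,w'\in\re_+v$ and $|w-w'|\le\frac1{2\Lambda}$, then
$D(g_{w'})\subset2nE\,D(g_w)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $z_1,\dots,z_n\in B_w$ with the largest possible $|\det|$. As in \eqref{cramer},
each point of $B_w$ has coordinates in $[-1,1]$ in this basis. Let $g_w$ pass successively
through
$$
0,\quad w+z_1,\quad 2w,\quad 3w+z_2,\quad 4w,\quad\dots,\quad(2n-1)w+z_n,\quad 2nw.
$$
The $2n$ legs have displacements $w\pm z_i$, so each can be taken with excess at most
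$1+A$. Then $e(g_w)\le E-3A$. An arc cuts $g_w$ into three pieces, and by \eqref{exc}
each has excess at least $-A$. This gives \eqref{sa}.

The set $D(g_w)$ contains $w+z_i$ and $-(w-z_i)$, hence also $z_i$. The first inclusion in
\eqref{sb} follows. For the second, let $y$ be the displacement of an arc. Applying
\eqref{exc} to the three pieces and using subadditivity,
$$
\vr(y)+\vr(2nw-y)\le e(g_w)+3A\le E.
$$
Since $\vr(2nw+y)\le\vr(y)$, we get $\vr\big(w\pm\frac y{2n}\big)\le\frac E{2n}$. By
\eqref{scale}, $y\in E\,B_w$.

Finally, if $y\in B_{w'}$ then $\vr(w\pm y)\le1+2\Lambda|w-w'|\le2$. So
$B_{w'}\subset2B_w$, and \eqref{sc} follows from \eqref{sb}.
\end{proof}

From now on let
$$
R=2+4nE,\qquad N=N(n,R),\qquad K=4N+2,
$$
with $N$ given by Lemma~\ref{Lcorr}. These numbers depend only on $n$ and $\Lambda$. Call a
tuple in $\cP^K$ {\it admissible} if each entry is a constant path or an arc of some
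$g_w$. Let $\bg_w$ be the tuple made of $2N$ copies of $g_w$, followed by constant paths
at $0$. Its displacement is $4nNw$.

\begin{Lemma}\label{Lexch}
Let $w,w'\in\re_+v$ with $|w-w'|\le\frac1{2\Lambda}$. There is a continuous path of
admissible tuples from $\bg_w$ to $\bg_{w'}$ whose displacement stays within distance $1$
of the segment $[\Delta\bg_w,\Delta\bg_{w'}]$.
\end{Lemma}

\begin{proof}
Some deformations do not change the displacement at all. A constant entry can be moved
to any point. If an entry $g_{[a,b]}$ and a constant entry are available, we can replace
them by the pair $(g_{[a,s]},g_{[s,b]})$ and vary $s$. In this way we can cut an arc, glue
it back, or transfer it to another position of the tuple. Our tuples will use at most
$4N+1$ positions, so one is always free. We may therefore disregard the order of the
entries, and the difference between an arc and its subdivisions.

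Write $g=g_w$ and $g'=g_{w'}$. We claim that one copy of $g$ can be changed into $g'$
if $N$ further copies of $g$ are present. Let
$$
h(t)=\Delta g_{[0,1-t]}+\Delta g'_{[0,t]}-\big((1-t)\,\Delta g+t\,\Delta g'\big).
$$
Then $h(0)=h(1)=0$. Moreover
$$
h(t)=\big(g(1-t)-g(1)\big)+\big(g'(t)-g'(0)\big)+t\,\Delta g-t\,\Delta g',
$$
so $h(t)\in R\,D(g)$ by Lemma~\ref{Lstock}\eqref{sc}. The set $D(g)$ has nonempty interior
by Lemma~\ref{Lstock}\eqref{sb}. Take $t(r)$ and $I^\pm_i(r)$ from Lemma~\ref{Lcorr}. At
time $r$ we
\begin{itemize}
\item replace the chosen copy of $g$ by the two arcs $g_{[0,1-t(r)]}$ and $g'_{[0,t(r)]}$;
\item add the $N$ arcs $g_{I_i^+(r)}$;
\item replace the $i$-th further copy of $g$ by the two arcs that remain when
$I_i^-(r)$ is removed, for $i=1,\dots,N$.
\end{itemize}
The total displacement is within $1$ of its initial value plus
$t(r)(\Delta g'-\Delta g)$. At $r=0$ and $r=1$ the intervals $I_i^\pm$ are points, so the
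only net effect is to change one copy of $g$ into $g'$. This proves the claim.

The hypothesis is symmetric in $w$ and $w'$. Exchanging their roles and reversing time, we
can also change a copy of $g$ into $g'$ if $N$ copies of $g'$ are present.

Now change the $2N$ copies of $g$ one after another. At each step, among the other $2N-1$
entries there are either $N$ copies of $g$ or $N$ copies of $g'$. A step uses at most
$2N+1+N+N=4N+1$ positions.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{Pfrac}:}

Put $w_q=\dfrac{q\,v}{4nNQ}$ for $q=0,\dots,Q$, where $Q$ is so large that
$|w_1|\le\frac1{2\Lambda}$. Then $\Delta\bg_{w_q}=\frac qQ\,v$, and $|v|/Q\le2nN$.

The path $g_0$ is a loop at $0$ of length at most $E$. So the arcs $(g_0)_{[0,t]}$ join
the tuple of constant paths at $0$ to $\bg_0$, through admissible tuples whose
displacement has norm at most $2N\Lambda E$.

Follow this deformation by those given by Lemma~\ref{Lexch}. Let the one from $\bg_{w_q}$
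to $\bg_{w_{q+1}}$ take place while $\la\in[\frac qQ,\frac{q+1}Q]$, and include the initial
deformation in the first of these intervals. We get a continuous family of admissible
tuples $\bg(\la)$, $\la\in[0,1]$, such that $\bg(0)$ consists of constant paths at $0$ and
$$
|\Delta\bg(\la)-\la v|\le C.
$$
Each entry has excess at most $E$, and $|c(y)|\le\Lambda|y|$. Therefore
$$
\ell(\bg(\la))\le c(\Delta\bg(\la))+KE\le\la\,\|v\|+C.
$$
By \eqref{join}, the paths
$$
P_v(\la)=\join(\bg(\la))*[\Delta\bg(\la),\la v]
$$
have the required properties.
\qed

\medskip

\noindent{\bf Proof of Theorem~\ref{TA}:}

For $k\in\Z^n$ and $v\in\re^n$ let $\la_k(v)=\prod_i(1-|v_i-k_i|)_+$. These are the weights
of multilinear interpolation, so
$$
\sum_k\la_k(v)=1,\qquad\sum_k\la_k(v)\,k=v.
$$
For each $\eta\in\{0,1\}^n$ there is at most one $k\equiv\eta\pmod2$ with $\la_k(v)>0$.
Let $S_\eta(v)=P_k(\la_k(v))$ if there is such a $k$. Otherwise let $S_\eta(v)$ be the path
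$P_k(0)$, which is the same for all $k$. Then $S_\eta$ is continuous. The tuple
$\mathbf S(v)=(S_\eta(v))_\eta$ has $2^n$ entries and displacement $v$. Since
$|k-v|\le\sqrt n$ whenever $\la_k(v)>0$,
$$
\ell(\mathbf S(v))\le\sum_k\la_k(v)\,\|k\|+C\le\|v\|+C.
$$
Define
$$
\si(x,y)=T_x\join\big(\mathbf S(y-x)\big).
$$
This map is continuous and equivariant. By Proposition~\ref{Ptrans} and \eqref{join},
\begin{equation}\label{sig}
\ell(\si(x,y))\le\|y-x\|+C.
\end{equation}
Together with \eqref{burago}, this proves \eqref{Ai}.

Next we shorten an arbitrary path starting from one end, in the manner of \cite{NR}. For
$\ga\in\Omega(x,y)$ consider
\begin{equation}\label{sweep}
\ga_{[0,t]}*\si(\ga(t),y),\qquad t\in[0,1].
\end{equation}
Since $d(\ga(t),y)\le\ell(\ga_{[t,1]})$, these paths have length at most $\ell(\ga)+C$. For
$t=0$ we have $\si(x,y)$, up to reparametrization. For $t=1$ we have $\ga*\si(y,y)$. The
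loop $\si(y,y)$ has length at most $C$, and by \eqref{ell} it contracts linearly to $y$
through loops of length at most $\Lambda^2C$. Adding this contraction and the
reparametrizations, we obtain a homotopy between the identity of $\cP$ and the map
$\ga\mapsto\si(\ga(0),\ga(1))$. It is equivariant, it fixes endpoints, and it increases
length by at most $C$. This proves \eqref{Aii}.

Being equivariant, the homotopy descends to $\cL_k$. Let $\ev:\cL_k\to\T^n$ be
$\ga\mapsto\ga(0)$, and let $s:\T^n\to\cL_k$ be $x\mapsto\si(x,x+k)$. Then the inclusion
$\cL_k^L\hookrightarrow\cL_k^{L+C}$ is homotopic to $s\circ\ev$, and so is the identity of
$\cL_k$. A class which vanishes in $\cL_k$ has zero image under $\ev$, hence it vanishes
in $\cL_k^{L+C}$. Every class of $\cL_k$ is carried by $s(\T^n)$, which lies in
$\cL_k^{\|k\|+C}$ by \eqref{sig}. This proves \eqref{Aiii}.
\qed

\medskip

\noindent{\bf Proof of Corollary~\ref{Cgeod}:}

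As usual, reparametrization by arc length lets us replace the sublevel sets of $\ell$ by
those of the energy; see \cite{An}, and \cite{Kl} for the critical point theory.

In case \eqref{Ci} the energy is a Morse function on $\Omega(x,y)$, with finitely many
critical points in each sublevel set. Consider its barcode over a field, including bars
of length zero. Each critical point is an endpoint of exactly one bar, and the endpoints
of a finite bar have consecutive indices. Since $\Omega(x,y)$ is contractible, there is a
single infinite bar, which starts at the minimum. The finite bars have length at most $C$
by Theorem~\ref{TA}\eqref{Aii}.

For \eqref{Cii}, note first that iterating a loop of class $k$ shows that its length is at
least $\|k\|$. Let $\pi:\re^n\to\re^n/\re k$ be the projection. The map
$$
\mu:\cL_k\to\pi(\re^n)/\pi(\Z^n)\approx\T^{n-1},\qquad
\mu(\ga)=\int_0^1\pi(\ga(t))\,dt,
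$$
is invariant under shifts of the parameter. The composition $\mu\circ s$ is homotopic to
the projection $\T^n\to\T^{n-1}$. Thus the pullbacks by $\mu$ of a basis of
$H^1(\T^{n-1},\re)$ have nonzero product on $\cL_k^{\|k\|+C}$.

Suppose that this set contains only finitely many circles of closed geodesics, since
otherwise we are done. The map $\mu$ sends each circle to a point, so the pulled back
classes vanish near the critical set. By the Lusternik--Schnirelmann theorem there are $n$
distinct critical levels in $[\,\|k\|,\|k\|+C\,]$. The corresponding geodesics are prime,
because $k$ is primitive, and so they are geometrically distinct.
\qed

\section{Nilmanifolds}\label{Snil}

\noindent{\bf Proof of Theorem~\ref{TB}:}

Identify $G$ with its Lie algebra $\re^n$ by the logarithm. Suppose that the statement
fails for some $C$. This means that, for all $x$, $y$ and $L$, every sphere of dimension
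less than $2n$ in $\Omega^L(x,y)$ is contractible in $\Omega^{(1+\kappa)L+C}(x,y)$. Below,
$C_1,C_2,\dots$ depend only on $C$ and on the metric.

We first construct a continuous choice of paths $\si(x,y)\in\Omega(x,y)$ with
\begin{equation}\label{nsec}
\ell(\si(x,y))\le a\,d(x,y)+C_1,\qquad a:=(1+\kappa)^{2n}.
\end{equation}
Triangulate $G\times G=\re^{2n}$ so finely that, whenever $(x,y)$ and $(x',y')$ lie in one
simplex, the segments $[x,x']$ and $[y,y']$ have length at most $1$. On a vertex let
$\si$ be a path of length at most $d+1$.

Assume that $\si$ is defined on the boundary of a simplex, with lengths at most $L$, and
let $(x_0,y_0)$ be a vertex of this simplex. The paths $[x_0,x]*\si(x,y)*[y,y_0]$ form a
sphere in $\Omega^{L+2}(x_0,y_0)$. By assumption it extends over the simplex, with lengths
at most $(1+\kappa)(L+2)+C$. Concatenate the extension with $[x,x_0]$ and $[y_0,y]$, and
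use a collar of the boundary to cancel the segments which are traversed back and forth.
This extends $\si$ over the simplex with lengths at most $(1+\kappa)(L+2)+C+4$. The
function $d$ varies by at most $2$ on a simplex, so induction on the skeleta gives
\eqref{nsec}.

Next we choose a homotopy class. For a central element $w\in\Gamma$ let
$\tau(w)=\inf_xd(x,wx)$. The function $x\mapsto d(x,wx)$ is $\Gamma$--invariant, so
\begin{equation}\label{central}
\tau(w)\le d(x,wx)\le\tau(w)+C_2\qquad\text{for all }x\in G.
\end{equation}
Since $\Gamma$ is nilpotent and not abelian, it contains a central commutator
$z=[\alpha,\beta]\ne1$. We have $z^{m^2}=[\alpha^m,\beta^m]$, whence
$\tau(z^{4^j})=O(2^j)$. On the other hand $\tau(z^m)\to\infty$, because $\Gamma$ is
discrete and torsion free. As $(3/2)^2>2$, infinitely many of the elements $w=z^{2^j}$
satisfy
\begin{equation}\label{short}
\tau(w^2)\le\tfrac32\,\tau(w).
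\end{equation}

Fix such a $w$. Let $Y$ be the space of $H^1$ paths $\ga$ in $G$ with $\ga(1)=w^2\ga(0)$,
extended to $\re$ by $\ga(t+1)=w^2\ga(t)$, and let $Y^L=Y\cap\{\ell\le L\}$. The formula
$$
(\iota\ga)(t)=w^{-1}\ga\big(t+\tfrac12\big)
$$
defines a continuous involution of $Y$ which preserves length.

We claim that, for $L\ge\tau(w^2)$, the set $Y^L$ is contractible in $Y^{aL+C_3}$, with
$C_3$ independent of $w$. Indeed, by \eqref{nsec} the paths \eqref{sweep} have length at
most $aL+C_1$. The loop $\si(y,y)$ has length at most $C_1$, and it contracts through the
loops $y\exp\big(r\log(y^{-1}\si(y,y))\big)$, $r\in[0,1]$. These have uniformly bounded
length, because $F$ is comparable to a left invariant metric. So we can deform each
$\ga\in Y^L$ to $\si(x,w^2x)$, where $x=\ga(0)$. Then we move $x$ to the identity along a
straight line. By \eqref{nsec} and \eqref{central}, the lengths during this last step are
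at most $a\,\tau(w^2)+aC_2+C_1$. The claim follows.

Call a map $f:S^m\to Y$ {\it equivariant} if $f(-p)=\iota f(p)$. There is an equivariant
map $S^0\to Y^{\tau(w^2)+1}$. By the claim, an equivariant map $S^m\to Y^L$ extends over
the upper hemisphere of $S^{m+1}$ with values in $Y^{aL+C_3}$. It then extends over the
lower hemisphere by symmetry. After $n$ steps we have an equivariant map
$$
f:S^n\longrightarrow Y^{\,a^n\tau(w^2)+C_4}.
$$
The map $p\mapsto\log f(p)(0)-\log f(-p)(0)$ from $S^n$ to $\re^n$ is odd, so it has a
zero $p$. The path $\ga=f(p)$ satisfies $\ga(\frac12)=w\,\ga(0)$, and therefore also
$\ga(1)=w\,\ga(\frac12)$. Each half of $\ga$ has length at least $\tau(w)$. Using
\eqref{short} and $a^n=(1+\kappa)^{2n^2}\le e^{1/4}$, we get
$$
2\,\tau(w)\le\ell(\ga)\le\tfrac32\,e^{1/4}\,\tau(w)+C_4.
$$
Since $\frac32e^{1/4}<2$ and $\tau(w)$ can be arbitrarily large, this is a contradiction.
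\qed

\end{document}
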